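\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\newtheorem{pro}{Proposition}[section]
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\bf Optimal Insurance with One- or Two-Sided Limited Commitment under Arbitrary Income Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a continuous-time insurance problem in which the agent, the principal, or both may leave the contract. The filtration is arbitrary, the horizon is finite or infinite, utilities may depend on the state, and the outside values are arbitrary optional processes. No constraint qualification is imposed. We prove that there is no duality gap and that a single pair of barriers generates all efficient contracts through an explicit max--min formula. This holds even when Lagrange multipliers do not exist. For regular outside values, the derivative of the dual value function is the value of a stopping game, and its free boundaries serve as barriers wherever the two constraints are not tight together. The main theorem of Jeon, Koo and Park is the case of a committed principal, power utility and geometric Brownian income.
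\end{abstract}

{\em Keywords}: Optimal contract, Limited commitment, Duality, Skorokhod map, Dynkin game

\section{Introduction}

This paper concerns insurance between two parties who cannot be forced to stay in a contract. Under full commitment, an efficient contract keeps the ratio of their marginal utilities constant. We call this ratio the \emph{weight}. Under limited commitment the weight has to move, and the problem is to say how.

Jeon, Koo and Park \cite[Theorem 5.1]{JKP} answer this question in a finite horizon. Their principal is risk-neutral and committed, their agent has constant relative risk aversion (CRRA), and income is a geometric Brownian motion with restricted parameters. They prove a duality relationship and show that the optimal weight is the running maximum of a free boundary. Their proof uses scaling and the regularity theory of a parabolic variational inequality.

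We remove these restrictions, including the commitment of the principal. Besides smoothness, concavity and Inada conditions on utility, we assume only that first-best payoffs are integrable and that some contract is enforceable. The weight of every efficient contract then has the form $X_t=\Gamma^{L,H}_{0,t}(X_0)$, where
\begin{equation}\label{eq:Gamma}
\Gamma^{L,H}_{s,t}(x)\equiv\max\Big\{x\wedge\inf_{s<q\le t}H_q,\ \sup_{s<p\le t}\Big(L_p\wedge\inf_{p\le q\le t}H_q\Big)\Big\}.
\end{equation}
The barriers $L\le H$ depend neither on the promised value nor on the starting date. For $H\equiv\infty$, \eqref{eq:Gamma} is a running maximum.

The difficulty with two constraints is that they can be tight together. The weight may then have infinite variation, and the dual problem may have no solution. We therefore compare efficient contracts with each other. If the parties can leave only at finitely many stopping times, the weight of an optimal contract always lies between any of its own past values and the present weight of any other optimal contract. This property passes to continuous time without any bound on variation, and it implies \eqref{eq:Gamma}.\medskip

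\noindent{\it Contributions.}
First, Theorem \ref{thm:main} extends the three parts of the theorem of \cite{JKP} (duality, the optimal weight, and the continuation value) to this general setting. Second, Proposition \ref{pro:J} characterizes the dual value function as a largest subsolution, and Theorem \ref{thm:free} describes the contract by the free boundaries of that function, allowing for jumps. Third, Corollary \ref{cor:levy} shows that the formula of \cite{JKP} holds for exponential L\'evy income and all discount rates.\medskip

\noindent{\it Related literature.}
In discrete time, the rule that the weight is projected each period on an interval is due to Thomas and Worrall \cite{TW}; see also \cite{Koch,LTW}. Lemma \ref{lem:disc} adapts their rule, and our main result is its continuous-time counterpart. Zhang \cite{Zhang} solves the one-sided discrete problem by stopping times. In continuous time, Grochulski and Zhang \cite{GZ} treat the one-sided problem with geometric Brownian income. The closest two-sided work is that of Miao and Zhang \cite{MZ}, whose dual functional we use; cumulative multipliers of this kind go back to \cite{HP}. They work with a diffusion, obtain strong duality from a minimizer of the dual problem, and solve stationary examples. Zervos \cite{Zer} has announced a dual analysis in an infinite horizon, with an application to mean-reverting endowment shares. We need neither a Markov state nor a dual minimizer.

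In the one-sided case, the link between running maxima and optimal stopping in a general filtration is the representation theorem of Bank and El Karoui \cite{BEK}, and Theorem \ref{thm:free}(c) is its contractual form. The link between two-sided singular control and stopping games is also known \cite{KW}. Formula \eqref{eq:Gamma} is, for a constant input, the explicit Skorokhod map of \cite{KLRS,BKR}. Our barriers need not have one-sided limits, so we verify it directly.\medskip

\noindent{\it Organization.}
Section \ref{sec:model} gives the model and Section \ref{sec:opt} the primal and dual problems. Section \ref{sec:an} analyses the optimal weights. Section \ref{sec:main} proves the main theorems. Section \ref{sec:ex} has two illustrations, and Section \ref{sec:end} concludes.

\section{Economic model}\label{sec:model}

Let $T\in(0,\infty]$, and let $(\Omega,\F,(\F_t),\mathbb P)$ satisfy the usual conditions, with $\F_0$ trivial. Stopping times take values in $[0,T]$, and $\E_\tau=\E[\,\cdot\mid\F_\tau]$. Put $\mu=\mathbb P\otimes dt$ on $\Omega\times[0,T)$. Convergence in measure refers to the finite measure $\nu=e^{-t}\mu$. We write $\med(a,x,b)=a\vee(x\wedge b)$ for $a\le b$, and say that $x$ is \emph{between} $a$ and $b$ if $a\wedge b\le x\le a\vee b$. For weights, $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

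The agent's consumption takes values in an open interval $I$. Consumption $c$ at date $t$ gives the discounted flows $u_t(c)$ to the agent and $v_t(c)$ to the principal. Both are progressively measurable for fixed $c$.

\begin{as}\label{as:1}
The functions $u_t,v_t$ are concave and $C^1$, with $u_t'>0>v_t'$. The weight $m_t\equiv-v_t'/u_t'$ is an increasing bijection from $I$ onto $(0,\infty)$. At a finite left endpoint of $I$, $u_t'\to\infty$. At a finite right endpoint, $v_t'\to-\infty$.
\end{as}

We denote the inverse of $m_t$ by $C_t$. The model of \cite{JKP}, with income $Y$, has $I=(0,\infty)$ and
\begin{equation}\label{eq:crra}
u_t(c)=e^{-\rho t}\frac{c^{1-\gamma}}{1-\gamma},\qquad v_t(c)=e^{-rt}(Y_t-c),\qquad C_t(x)=\big(e^{-(\rho-r)t}x\big)^{1/\gamma}.
\end{equation}

A \emph{contract from $\tau$} is an $I$-valued progressive process $c$ on $[\tau,T)$ such that $u(c)$ and $v(c)$ are $\mu$-integrable. Contracts equal a.e.\ are identified. The continuation values are the c\`adl\`ag processes
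$$
U_t(c)\equiv\E_t\int_t^Tu_s(c_s)\,ds,\qquad V_t(c)\equiv\E_t\int_t^Tv_s(c_s)\,ds .
$$
The outside values of the agent and the principal are optional processes $A$ and $B$ with values in $[-\infty,\infty)$, and $A_T=B_T=0$. A contract from $\tau$ is \emph{enforceable} if
\begin{equation}\label{eq:pc}
U_\sigma(c)\ge A_\sigma,\qquad V_\sigma(c)\ge B_\sigma\qquad\text{for all stopping times }\sigma\ge\tau .
\end{equation}
These contracts form a convex set $\K_\tau$. A committed principal corresponds to $B=-\infty$ on $[0,T)$.

\begin{as}\label{as:2}
For each constant $x>0$, the process $C(x)$ is a contract from $0$.
\end{as}

\begin{as}\label{as:3}
There is a contract $c^0\in\K_0$.
\end{as}

Assumption \ref{as:3} asks for no slack. It holds with $c^0=Y$ when the outside values are the values of autarky. The model is symmetric under exchanging the parties and replacing $(c,x)$ by $(-c,1/x)$, so we often prove only one of two mirror statements.

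\section{Optimization Problem}\label{sec:opt}

\subsection{First-Best Allocation}

For $x>0$, the function $xu_t+v_t$ is strictly concave and has its maximum at $C_t(x)$. Thus $C(x)$ is the first-best contract with weight $x$. Define
$$
\Phi_t(x)\equiv\max_{c\in I}\{xu_t(c)+v_t(c)\},\qquad J^{FB}(x)\equiv\E\int_0^T\Phi_t(x)\,dt .
$$
The flow loss and the expected loss relative to the first best are
$$
D^x_t(c)\equiv\Phi_t(x)-xu_t(c)-v_t(c)\ge0,\qquad \D(c)\equiv\E\int_\tau^TD_t^x(c_t)\,dt .
$$
We omit $x$ and $\tau$ when they are fixed. We extend $u,v,D$ by limits to the closure $\bar I$ of $I$ in $\mathbb R$.

From $yu+v\le\Phi(y)$ we get
$$
(y-x)u\le\Phi(y)-\Phi(x)+D,\qquad (x-y)v\le x\Phi(y)-y\Phi(x)+yD .
$$
Take $y$ large in the first inequality and small in the second, and then use $xu+v=\Phi(x)-D$. For every $\delta>0$ this gives $g_\delta,g\in L^1(\mu)$ and a constant $\kappa$ such that
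\begin{equation}\label{eq:est}
u(c)\vee v(c)\le g_\delta+\delta D(c),\qquad |u(c)|+|v(c)|\le g+\kappa D(c).
\end{equation}

\begin{lem}\label{lem:comp}
Let $(\mathcal C_i)$ be a decreasing net of convex sets of contracts from $\tau$. Put $d_i=\inf_{\mathcal C_i}\D$ and suppose $d=\sup_id_i<\infty$. If $c^i\in\mathcal C_i$ and $\D(c^i)\to d$, then $c^i$ converges in measure to an $\bar I$-valued progressive process $c$ with $\D(c)\le d$. The flows $u(c),v(c)$ are integrable, and for every measurable $F\subset\{(\omega,t):t\ge\tau(\omega)\}$,
\begin{equation}\label{eq:usc}
\int_Fu(c)\,d\mu\ge\limsup_i\int_Fu(c^i)\,d\mu,\qquad \int_Fv(c)\,d\mu\ge\limsup_i\int_Fv(c^i)\,d\mu .
\end{equation}
\end{lem}
\begin{proof}
Let $R(a,b)=\frac12D(a)+\frac12D(b)-D(\frac{a+b}2)$. For $j,k\ge i$, convexity of $\mathcal C_i$ gives
$$\int R(c^j,c^k)\,d\mu\le\tfrac12\D(c^j)+\tfrac12\D(c^k)-d_i,$$
so $R(c^j,c^k)\to0$ in measure. Fix $n,\eta>0$. The set $\{D_t\le n\}$ is compact, and $D_t$ is continuous and strictly convex on it. Hence there is a process $\delta_t>0$ such that $R_t(a,b)\ge\delta_t$ for $a,b$ in this set with $|a-b|\ge\eta$. Therefore
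$$
\nu(|c^j-c^k|\ge\eta)\le\frac{\D(c^j)+\D(c^k)}n+\nu\big(R(c^j,c^k)\ge\delta\big),
$$
and the net is Cauchy in measure. Fatou's lemma applies to it, because convergence in measure is metrizable. It gives $\D(c)\le d$, hence integrability by \eqref{eq:est}. Applied to $g_\delta+\delta D(c^i)-u(c^i)\ge0$ for a constant $\delta>0$, it gives the first part of \eqref{eq:usc} up to an error $\delta d$. Let $\delta\downarrow0$. The proof for $v$ is the same.
\end{proof}

\subsection{Limited Commitment}

\begin{pr}[Primal problem]\label{pr:primal}
Given a promised value $w$, find
$$P(w)\equiv\sup\{V_0(c):c\in\K_0,\ U_0(c)\ge w\}.$$
\end{pr}

Let $\mathcal M(\lambda)$ be the set of pairs $(M,N)$ of bounded, adapted, right-continuous, non-decreasing processes with $M_{0-}=\lambda>0$ and $N_{0-}=1$. Define
$$
\mathcal J(M,N)\equiv\E\Big[\int_0^TN_t\Phi_t(M_t/N_t)\,dt-\int_{[0,T)}A_t\,dM_t-\int_{[0,T)}B_t\,dN_t\Big].
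$$
This is well defined in $(-\infty,\infty]$, since $A\le U(c^0)$ and $B\le V(c^0)$. For a committed principal only $N\equiv1$ gives a finite value, and in the model of \cite{JKP} we recover the dual functional used there.

\begin{pr}[Dual problem]\label{pr:dual}
Given $\lambda>0$, find $\inf_{\mathcal M(\lambda)}\mathcal J$.
\end{pr}

For any contract $c$ from $0$, Fubini's theorem and optional projection give
\begin{equation}\label{eq:weak}
\begin{split}
\mathcal J(M,N)={}&\lambda U_0(c)+V_0(c)+\E\int_0^TN_tD_t^{M_t/N_t}(c_t)\,dt\\
&+\E\int_{[0,T)}(U(c)-A)\,dM+\E\int_{[0,T)}(V(c)-B)\,dN .
\end{split}
\end{equation}
Problem \ref{pr:dual} need not have a minimizer (Section \ref{sec:nomult}). We work instead with the following problem, which always has a solution.

\begin{pr}[Weighted problem]\label{pr:w}
Given a stopping time $\tau$ and $x>0$, find
$$J_\tau(x)\equiv\esssup_{c\in\K_\tau}\{xU_\tau(c)+V_\tau(c)\}.$$
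\end{pr}

\section{Analysis of the weights arising from Problem \ref{pr:w}}\label{sec:an}

We use a standard fact about versions. Suppose that $f(y)$, $y>0$, are integrable random variables, continuous and monotone in $y$. Then $\E_\sigma f(y)$ has a continuous monotone version, obtained by taking conditional expectations in the spaces $C[1/n,n]$. Any $\F_\sigma$-measurable $\xi\in(0,\infty)$ may be substituted for $y$, after localizing on $\{1/n\le\xi\le n\}$.

Let $\pi=(S,\ve)$, where $S$ is a finite set of stopping times and $\ve>0$. For $\tau\in S$, let $\K^\pi_\tau$ be the set of contracts from $\tau$ with
$$
U_\sigma(c)\ge A_\sigma-\ve,\qquad V_\sigma(c)\ge B_\sigma-\ve\qquad\text{on }\{\sigma\ge\tau\},\quad\sigma\in S .
$$
Let $\theta_1\le\dots\le\theta_n$ be the order statistics of $S$, which are stopping times, and let $\theta_{n+1}=T$.

\begin{lem}\label{lem:disc}
There are nonempty, relatively closed, $\F_{\theta_k}$-measurable intervals $\Lambda_k\subset(0,\infty)$ with the following property. Given $\tau\in S$ and $x>0$, let $X^\pi_t$ be obtained by projecting $x$ successively on those $\Lambda_k$ for which $\tau\le\theta_k\le t$. Then $c^\pi=C(X^\pi)$ belongs to $\K^\pi_\tau$ and maximizes $xU_\tau+V_\tau$ there. The $k$-th projection raises the weight only if $U_{\theta_k}(c^\pi)=A_{\theta_k}-\ve$, and lowers it only if $V_{\theta_k}(c^\pi)=B_{\theta_k}-\ve$.
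\end{lem}
\begin{proof}
We solve, by backward induction on $k$, the problem that starts at $\theta_k$ and has the constraints of index $j\ge k$. The lemma follows by splitting $\Omega$ according to the least $k$ with $\theta_k=\tau$.

For $y>0$, let $\hat c^y$ equal $C(y)$ on $[\theta_k,\theta_{k+1})$, followed by the solution already constructed from $\theta_{k+1}$ for the weight $y$. It is continuous and non-decreasing in $y$. Its values at $\theta_k$ have continuous versions $\hat U(y)$ and $\hat V(y)$, the first non-decreasing and the second non-increasing. If $c$ satisfies the constraints of index $j>k$, then a.s.
\begin{equation}\label{eq:hat}
yU_{\theta_k}(c)+V_{\theta_k}(c)\le y\hat U(y)+\hat V(y)\qquad\text{for all }y>0 .
\end{equation}
Define
$$\Lambda_k=\{y:\hat U(y)\ge A_{\theta_k}-\ve\}\cap\{y:\hat V(y)\ge B_{\theta_k}-\ve\}.$$
By \eqref{eq:hat} with $c=c^0$, these two closed sets cover $(0,\infty)$. The first contains all large $y$, because $\hat U(y)\ge U_{\theta_k}(c^0)+(V_{\theta_k}(c^0)-\hat V(1))/y$ for $y\ge1$. Likewise the second contains all small $y$. By connectedness, $\Lambda_k\ne\emptyset$.

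Let $\xi$ be the projection of $x$ on $\Lambda_k$. If $\xi>x$ then $\hat U(\xi)=A_{\theta_k}-\ve$, and if $\xi<x$ then $\hat V(\xi)=B_{\theta_k}-\ve$. Take $c$ satisfying the constraints of index $j\ge k$, and put $a=\hat U(\xi)-U_{\theta_k}(c)$ and $b=\hat V(\xi)-V_{\theta_k}(c)$. Then $\xi a+b\ge0$ by \eqref{eq:hat}. If $\xi>x$, then $a\le0$. If $\xi<x$, then $b\le0$, and so $a\ge0$. In every case $xa+b\ge\xi a+b\ge0$.

With $c=c^0$ this gives $\D(\hat c^\xi)\le\D(c^0)$, so $\hat c^\xi$ is a contract by \eqref{eq:est}. It satisfies the constraints by substitution, and we have just shown that it is optimal.
\end{proof}

Direct the pairs $\pi$ by enlarging $S$ and decreasing $\ve$.

\begin{lem}\label{lem:lim}
Problem \ref{pr:w} has a unique maximizer $c=c^{\tau,x}$. The contracts $c^\pi$ converge to it in measure, and $u(c^\pi)\to u(c)$, $v(c^\pi)\to v(c)$ in $L^1(\mu)$. If $\sigma\ge\tau$ and $\tilde c\in\K_\sigma$, then $\tilde c=c$ after $\sigma$ on the event $\{U_\sigma(\tilde c)\ge U_\sigma(c),\ V_\sigma(\tilde c)\ge V_\sigma(c)\}$.
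\end{lem}
\begin{proof}
Lemma \ref{lem:comp} applies to the sets $\K^\pi_\tau\supset\K_\tau$. The limit $c$ satisfies $\D(c)\le d\le\inf_{\K_\tau}\D$. Fix $\sigma\ge\tau$ and an event $E\in\F_\sigma$ on which $A_\sigma$ is bounded. Eventually $\sigma\in S$, so \eqref{eq:usc} gives $\E[1_EU_\sigma(c)]\ge\E[1_EA_\sigma]$. With the mirror argument, this proves \eqref{eq:pc}.

For $0<\delta<1$, the process $c^\delta=c+\delta(c^0-c)$ is in $\K_\tau$, so $\D(c^\delta)\ge\D(c)$. The quotients $(D(c^\delta)-D(c))/\delta$ are at most $D(c^0)$. As $\delta\downarrow0$, they decrease to $-\infty$ wherever $c$ is an endpoint of $I$, by Assumption \ref{as:1}. Hence $c\in I$ a.e., and $c$ minimizes $\D$ on $\K_\tau$. It is unique by strict convexity. It solves Problem \ref{pr:w} because $\K_\tau$ is stable under pasting on events of $\F_\tau$. As $\D(c^\pi)\to d=\D(c)$, Scheff\'e's lemma gives $D(c^\pi)\to D(c)$ in $L^1$. The flows then converge in $L^1$ by \eqref{eq:est}.

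Finally, switch from $c$ to $\tilde c$ at $\sigma$ on the stated event. No continuation value before $\sigma$ falls. The new contract is therefore enforceable and optimal, and it equals $c$.
\end{proof}

The weight $m(c^{\tau,x})$ is defined only a.e. We fix a version by setting, with $\phi(y)=y/(1+y)$,
$$
X^{\tau,x}_t\equiv\phi^{-1}\Big(\limsup_{n\to\infty}\,n\int_t^{(t+1/n)\wedge T}\phi\big(m_s(c^{\tau,x}_s)\big)\,ds\Big)\in[0,\infty],\qquad\tau\le t<T .
$$
This process is progressive, since the filtration is right-continuous, and it equals $m(c^{\tau,x})$ a.e. If it is $\ge y$ (or $\le y$) a.e.\ on a right neighbourhood of $t$, then it is so at $t$. If $m(c^{\tau,x})$ is a.e.\ monotone on such a neighbourhood, $X^{\tau,x}_t$ is its essential right limit.

The next lemma is the key to the paper.

\begin{lem}\label{lem:between}
Let $X=X^{\sigma,x}$ and $X'=X^{\tau,y}$. Almost surely, for all $\sigma\vee\tau\le s\le t<T$:
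\begin{itemize}
\item[(a)] $X_t$ is between $X_s$ and $X'_t$;
\item[(b)] if $\tau\le\sigma$, then $X_t$ is between $x$ and $X'_t$.
\end{itemize}
\end{lem}
\begin{proof}
The composition of two projections on intervals is the projection on their intersection, or is constant if they are disjoint. Thus any finite composition $\Pi$ is a projection on an interval. It follows that $\Pi(a)$ is between $a$ and $\Pi(a')$, for all $a,a'$.

Suppose $\sigma,\tau\in S$. The two weights of Lemma \ref{lem:disc} undergo the same projections during $(s,t]$, and also during $[\sigma,t]$ if $\tau\le\sigma$. So they satisfy (a) and (b). Choose a sequence of $\pi$ along which both contracts converge a.e. For almost every $\omega$, (a) and (b) then hold for $s,t$ in a set $\Theta\subset[\sigma\vee\tau,T)$ of full measure. So does (a) with $X,X'$ exchanged.

Consequently, for $s\le t$ in $\Theta$,
\begin{equation}\label{eq:nest}
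X_t>X'_t\quad\Longrightarrow\quad X_s\ge X_t>X'_t\ge X'_s ,
\end{equation}
and likewise with $X,X'$ exchanged. Let $t^*=\inf\{t\in\Theta:X_t=X_t'\}\wedge T$. On $\Theta$, the two paths are monotone before $t^*$ and agree after $t^*$. At every time before $t^*$, our versions are thus right limits along $\Theta$, which preserve (a) and (b). At every $t\ge t^*$ we have $X_t=X'_t$, and (a) and (b) are trivial.
\end{proof}

In particular \eqref{eq:nest} holds for all $s\le t$, so weights never cross. If two weights differ at a time, they differ on a later set of positive measure. Hence, for a stopping time $\theta\ge\sigma\vee\tau$, on $\{\theta<T\}$,
\begin{equation}\label{eq:order}
X_\theta-X'_\theta,\qquad U_\theta(c^{\sigma,x})-U_\theta(c^{\tau,y}),\qquad V_\theta(c^{\tau,y})-V_\theta(c^{\sigma,x})\qquad\text{have the same sign},
\end{equation}
where the sign is zero when the weights are equal.

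Let $\underline X^\tau$ and $\overline X^\tau$ be the infimum and supremum of $X^{\tau,y}$ over rational $y>0$. By (b), $y\wedge X^{\tau,x}\le X^{\tau,y}\le y\vee X^{\tau,x}$. Letting $y\to0$ and $y\to\infty$ gives $\underline X^\tau\le X^{\tau,x}\le\overline X^\tau$. Exchanging $x$ and $y$ gives $x\wedge\overline X^\tau\le X^{\tau,x}\le x\vee\underline X^\tau$. Together,
\begin{equation}\label{eq:med}
X^{\tau,x}_t=\med(\underline X^\tau_t,x,\overline X^\tau_t).
\end{equation}

\begin{lem}\label{lem:cs}
Let $c=c^{\tau,x}$ and $X=X^{\tau,x}$. Almost surely, the following hold for all $\tau\le s<t\le T$. If $U(c)-A$ is bounded away from zero on $(s,t)$, then $X$ is non-increasing on $[s,t)$. If it is bounded away from zero on $[\tau,t)$, then $X\le x$ there. The mirror statements hold for $V(c)-B$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:lim} and Doob's inequality, there is a sequence of $\pi$ along which $c^\pi\to c$ a.e.\ and $U(c^\pi)\to U(c)$ uniformly in time, a.s. Eventually $U(c^\pi)>A$ on the interval in question. By Lemma \ref{lem:disc}, no projection raises the weight there. Pass to the limit.
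\end{proof}

We now give a pathwise criterion for \eqref{eq:Gamma}. Fix a path $X$ of $X^{\tau,x}$, an interval $[s,t]\subset[\tau,T)$ and a level $y>0$. Suppose $X_t>y$, and $X_p<y$ for some $p\in[s,t]$. Call $q=\sup\{p\in[s,t]:X_p<y\}$ the \emph{last upcrossing} of $y$. By our choice of version, $X\ge y$ on $[q,t]$. Hence $q>s$, and there are $p_n<q$ with $p_n\to q$ and $X_{p_n}<y$. The \emph{last downcrossing} is defined symmetrically.

\begin{lem}\label{lem:path}
Let $L\le X\le H$ on $(s,t]$. Suppose that, for all but countably many $y$, we have $L_q\ge y$ if $q$ is the last upcrossing of $y$, and $H_q\le y$ if $q$ is its last downcrossing. Then $X_t=\Gamma^{L,H}_{s,t}(X_s)$.
\end{lem}
\begin{proof}
Write $\Gamma$ for the right-hand side, and consider only non-exceptional levels. Let $y<X_t$. If $X\ge y$ on $[s,t]$, the first term of \eqref{eq:Gamma} is at least $y$. Otherwise the term indexed by the last upcrossing is at least $y$. Thus $\Gamma\ge X_t$.

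Let $y>X_t$. If $X\le y$ on $[s,t]$, all terms are at most $y$. Otherwise let $q$ be the last downcrossing. The first term and the terms with $p\le q$ are at most $H_q\le y$. The terms with $p>q$ are at most $L_p\le X_p\le y$. Thus $\Gamma\le X_t$.
\end{proof}

\section{Duality Theorem and Optimal Strategies}\label{sec:main}

The following proposition replaces the Hamilton--Jacobi--Bellman equation with gradient constraints.

\begin{pro}\label{pro:J}
\begin{itemize}
\item[(a)] $J_\sigma(\cdot)$ has a convex $C^1$ version, with
$$J'_\sigma(x)=U_\sigma(c^{\sigma,x}),\qquad J_\sigma(x)-xJ'_\sigma(x)=V_\sigma(c^{\sigma,x}).$$
\item[(b)] Consider families $K_\sigma(x)\in L^1(\F_\sigma)$, continuous in $x$, with $K_\sigma=K_\tau$ on $\{\sigma=\tau\}$ and $K_T=0$. Then $J$ is the largest such family that satisfies, for all $\tau\le\sigma$ and $0<x<y$,
\begin{gather}
K_\tau(x)\le\E_\tau\Big[\int_\tau^\sigma\Phi_t(x)\,dt+K_\sigma(x)\Big],\label{eq:sub}\\
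K_\sigma(y)-K_\sigma(x)\ge(y-x)A_\sigma,\qquad yK_\sigma(x)-xK_\sigma(y)\ge(y-x)B_\sigma.\label{eq:grad}
\end{gather}
\end{itemize}
\end{pro}
\begin{proof}
(a) By \eqref{eq:med}, $U_\sigma(c^{\sigma,x})$ and $V_\sigma(c^{\sigma,x})$ have continuous monotone versions. By optimality,
\begin{equation}\label{eq:subgr}
J_\sigma(y)\ge yU_\sigma(c^{\sigma,x})+V_\sigma(c^{\sigma,x})\qquad\text{for all }x,y,
\end{equation}
with equality at $y=x$. So $J_\sigma$ is convex and has a continuous selection of subgradients.

(b) Pasting with $c^0$ shows that $J_\sigma=J_\tau$ on $\{\sigma=\tau\}$. The family $J$ satisfies \eqref{eq:sub} because $c^{\tau,x}$ restricts to an element of $\K_\sigma$. It satisfies \eqref{eq:grad} by \eqref{eq:subgr} and \eqref{eq:pc}.

Let $K$ be another such family. In the notation of the proof of Lemma \ref{lem:disc}, we show by backward induction that $K_{\theta_k}(x)\le x\hat U(\xi)+\hat V(\xi)$. The induction hypothesis and \eqref{eq:sub} give $K_{\theta_k}(y)\le y\hat U(y)+\hat V(y)$ for all $y$, which settles the case $\xi=x$. If $\xi>x$, then $\hat U(\xi)\le A_{\theta_k}$, so
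$$K_{\theta_k}(x)\le K_{\theta_k}(\xi)-(\xi-x)\hat U(\xi)\le x\hat U(\xi)+\hat V(\xi).$$
If $\xi<x$, then $\hat V(\xi)\le B_{\theta_k}$, so
$$\xi K_{\theta_k}(x)\le xK_{\theta_k}(\xi)-(x-\xi)\hat V(\xi)\le\xi\big(x\hat U(\xi)+\hat V(\xi)\big).$$
Thus $K_\tau(x)\le xU_\tau(c^\pi)+V_\tau(c^\pi)$, and the right-hand side tends to $J_\tau(x)$ in $L^1$.
\end{proof}

Write $J=J_0$ and $\bar w=\sup_{\K_0}U_0$. A contract in $\K_0$ is \emph{efficient} if its pair $(U_0,V_0)$ is not Pareto dominated in $\K_0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:1}--\ref{as:3} hold.
\begin{itemize}
\item[(a)] We have $J(\lambda)=\inf_{\mathcal M(\lambda)}\mathcal J$ and $J'(\infty)=\bar w$. For every $w<\bar w$,
\begin{equation}\label{eq:dual}
P(w)=\inf_{\lambda>0}\,\{J(\lambda)-\lambda w\}.
\end{equation}
If $w=J'(\lambda^*)$, then $P(w)=J(\lambda^*)-\lambda^*w$, and $c^{0,\lambda^*}$ is the unique solution of Problem \ref{pr:primal}. It delivers exactly $w$. For $J'(0+)<w<\bar w$ there is exactly one such $\lambda^*$, and $X_0^{0,\lambda^*}=\lambda^*$.
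\item[(b)] There are progressive processes $0\le L\le H\le\infty$ such that, for every stopping time $\tau$ and every $x>0$, the weight $X=X^{\tau,x}$ satisfies a.s.
\begin{equation}\label{eq:main}
X_t=\Gamma^{L,H}_{s,t}(X_s)\qquad\text{for all }\tau\le s\le t<T .
\end{equation}
Every efficient contract has the form $c_t=C_t\big(\Gamma^{L,H}_{0,t}(\lambda)\big)$ a.e., for a constant $\lambda\in[0,\infty]$.
\item[(c)] For every stopping time $\sigma\ge\tau$, on $\{\sigma<T,\ 0<X_\sigma<\infty\}$,
$$
U_\sigma(c^{\tau,x})=J'_\sigma(X_\sigma),\qquad V_\sigma(c^{\tau,x})=J_\sigma(X_\sigma)-X_\sigma J'_\sigma(X_\sigma).
$$
\end{itemize}
\end{thm}

\begin{proof}
We write $c^x$ for $c^{0,x}$ when $x>0$, and proceed in five steps.\medskip

\noindent{\bf (Step 1)} {\it Problems \ref{pr:dual} and \ref{pr:w} have the same value.}
By \eqref{eq:weak}, $\mathcal J\ge J(\lambda)$ on $\mathcal M(\lambda)$. Fix $z>J(\lambda)$. By Lemma \ref{lem:lim}, there is $\pi=(S,\ve)$ with $0\in S$ and $\sup_{\K_0^\pi}(\lambda U_0+V_0)<z$. In $\mathbb R\times\prod_{\sigma\in S}L^1(\F_\sigma)^2$, let $\mathcal G$ be the convex set of vectors that lie coordinatewise below
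$$
\Big(\lambda U_0(c)+V_0(c),\ \big(U_\sigma(c)-A_\sigma,\,V_\sigma(c)-B_\sigma\big)_{\sigma\in S}\Big)
$$
for some contract $c$ from $0$.

Suppose $(z,0)$ is in the closure of $\mathcal G$. Let $\mathcal C_n$ be the convex set of contracts with
$$\sum_{\sigma\in S}\E\big[(A_\sigma-U_\sigma(c))^++(B_\sigma-V_\sigma(c))^+\big]\le1/n.$$
Then $\inf_{\mathcal C_n}\D\le J^{FB}(\lambda)-z$. Lemma \ref{lem:comp} yields an $\bar I$-valued $c$ with $\lambda U_0(c)+V_0(c)\ge z$. By \eqref{eq:usc}, it satisfies \eqref{eq:pc} for $\sigma\in S$. Mixing it with a small amount of $c^0$ contradicts the choice of $\pi$.

Hence a continuous linear functional $(a,(\xi_\sigma,\eta_\sigma)_{\sigma\in S})$, with $\xi_\sigma,\eta_\sigma\in L^\infty(\F_\sigma)$, has supremum less than $az$ on $\mathcal G$. Its coordinates are non-negative, because $\mathcal G$ is closed downwards. Also $a\ne0$, because $(\lambda U_0(c^0)+V_0(c^0),0)\in\mathcal G$. Normalize $a=1$ and put
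$$M_t=\lambda+\sum_{\sigma\in S}\xi_\sigma1_{\{\sigma\le t\}},\qquad N_t=1+\sum_{\sigma\in S}\eta_\sigma1_{\{\sigma\le t\}}.$$
Apply \eqref{eq:weak} to the contract $C(M/N)$, for which the loss term vanishes. Truncating the slacks from above and using monotone convergence, we get $\mathcal J(M,N)\le z$.\medskip

\noindent{\bf (Step 2)} {\it The rest of (a).}
For $c\in\K_0$ and $x\ge1$, optimality gives $U_0(c^x)\ge U_0(c)+(V_0(c)-V_0(c^1))/x$. Hence $J'(\infty)=\bar w$. The inequality $P(w)\le J(\lambda)-\lambda w$ is immediate. If $w=J'(\lambda^*)$, then $c^{\lambda^*}$ attains this bound. Any other solution also maximizes $\lambda^*U_0+V_0$, so it equals $c^{\lambda^*}$. If $w\le J'(0+)$, every $c^x$ is feasible, so $P(w)\ge J(x)-xw-x(J'(x)-w)$. Letting $x\downarrow0$ proves \eqref{eq:dual} in this case too.

By \eqref{eq:order} and \eqref{eq:med}, the continuous function $J'$ is strictly increasing between the constants $\underline X^0_0$ and $\overline X^0_0$, and is constant on either side. This gives the last assertion of (a).\medskip

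\noindent{\bf (Step 3)} {\it The barriers.}
Let $L_0=0$ and $H_0=\infty$. For $t>0$ put
$$
L_t\equiv\inf_{p\in\mathbb Q\cap[0,t)}\underline X^p_t,\qquad H_t\equiv\sup_{p\in\mathbb Q\cap[0,t)}\overline X^p_t .
$$
Fix $X=X^{\tau,x}$. Outside one null set, Lemma \ref{lem:between} holds for $X$ and all $X^{p,y'}$ with $p,y'$ rational. For $t>\tau$, choose a rational $p\in(\tau,t)$. Part (b) of that lemma gives $X^{p,y'}_t\le y'\vee X_t$ for all rational $y'>0$. Thus $L_t\le X_t$, and similarly $X_t\le H_t$.

Let $q$ be the last upcrossing of $y$ in $[s,t]$, and take $p_n\uparrow q$ with $X_{p_n}<y\le X_q$. Fix rationals $p<q$ and $y'$. For large $n$, part (a) of the lemma gives $X_q\le X_{p_n}\vee X_q^{p,y'}$. Hence $X_q^{p,y'}\ge y$, and so $L_q\ge y$. Downcrossings are symmetric, and Lemma \ref{lem:path} gives \eqref{eq:main}.\medskip

\noindent{\bf (Step 4)} {\it All efficient contracts.}
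Let $c$ be efficient. By separation in $\mathbb R^2$, it maximizes over $\K_0$ one of $U_0$, $V_0$, or $xU_0+V_0$ with $x>0$. In the last case $c=c^x$ and Step 3 applies.

Suppose $c$ maximizes $U_0$. Then $V_0(c^x)\ge V_0(c)$, and $U_0(c^x)\uparrow U_0(c)$ as $x\uparrow\infty$. The contracts $c^x$ increase to a process $\bar c$, and their flows converge in $L^1$ by monotone convergence. Thus $\bar c$ is $\bar I$-valued, satisfies \eqref{eq:pc}, and gives both parties at least as much as $c$. The contract $(c+\bar c)/2$ is in $\K_0$. As $u+v$ is strictly concave, it dominates $c$ unless $c=\bar c$. So $c=C(\overline X^0)$. Letting $x\to\infty$ in \eqref{eq:main} gives $\overline X^0_t=\Gamma_{0,t}^{L,H}(\overline X^0_0)$. The case of $V_0$ is symmetric.\medskip

\noindent{\bf (Step 5)} {\it Continuation values.}
Let $y<y'$ be rational. On $\{y<X_\sigma<y'\}$, Lemma \ref{lem:between}(b) gives $X_\sigma^{\sigma,y}\le X_\sigma\le X_\sigma^{\sigma,y'}$. By \eqref{eq:order} and Proposition \ref{pro:J}(a), $J'_\sigma(y)\le U_\sigma(c^{\tau,x})\le J'_\sigma(y')$. Continuity of $J'_\sigma$ gives the first formula in (c). The second follows in the same way.
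\end{proof}

The barriers in Step 3 are built from extreme contracts. We next show that they can be replaced by free boundaries of $J$, under a mild condition on the outside values.

\begin{as}\label{as:4}
Either $A=-\infty$ on $[0,T)$, or $A$ is real-valued and c\`adl\`ag on $[0,T)$, integrable at every stopping time, and satisfies $\limsup_n\E A_{\sigma_n}\le\E A_\sigma$ whenever $\sigma_n\uparrow\sigma$. The same holds for $B$.
\end{as}

This holds in every filtration for the value of autarky, less any bounded, continuous, adapted, non-negative exit penalty.

We use the aggregation theorem of Dellacherie and Lenglart \cite{DL}. It states that a family $\zeta_\sigma\in L^1(\F_\sigma)$, with $\zeta_\sigma=\zeta_\tau$ on $\{\sigma=\tau\}$ and $\zeta_\tau\le\E_\tau\zeta_\sigma$ for $\tau\le\sigma$, consists of the values of one optional process. By \eqref{eq:sub}, there is thus an optional process $J_t(y)$ for each $y$. By Proposition \ref{pro:J}(a), the optional process $Z_t(y)\equiv\limsup_nn\big(J_t(y+\frac1n)-J_t(y)\big)$ equals $J'_\sigma(y)$ at every stopping time $\sigma$. With $y$ ranging over the positive rationals, define the \emph{free boundaries}
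$$
\ell_t\equiv\sup\{y:Z_t(y)=A_t\},\qquad h_t\equiv\inf\{y:J_t(y)-yZ_t(y)=B_t\}.
$$
Also put $\overline U_\sigma=\esssup_{c\in\K_\sigma}U_\sigma(c)$.

\begin{thm}\label{thm:free}
Let Assumptions \ref{as:1}--\ref{as:4} hold. Let $X,U,V$ be the weight and the continuation values of $c^{\tau,x}$, and put $\Sigma=(U-A)\vee(V-B)$.
\begin{itemize}
\item[(a)] Suppose $A$ is real-valued. For stopping times $\alpha,\beta\ge\tau$, let
$$
G(\alpha,\beta)=\E_\tau\Big[\int_\tau^{\alpha\wedge\beta}u_t(C_t(x))\,dt+A_\alpha1_{\{\alpha\le\beta\}}+\overline U_\beta1_{\{\beta<\alpha\}}\Big].
$$
Then $G(\alpha,\beta^*)\le J'_\tau(x)\le G(\alpha^*,\beta)$, where
$$\alpha^*=\inf\{t\ge\tau:U_t=A_t\},\qquad\beta^*=\inf\{t\ge\tau:V_t=B_t\}.$$
\item[(b)] On $\{\Sigma_\tau>0\}$, $X_\tau=\med(\ell_\tau,x,h_\tau)$. Almost surely,
$$X_t=\Gamma_{s,t}^{\ell,h}(X_s)\qquad\text{whenever }\tau\le s\le t<T\text{ and }\inf_{[s,t]}\Sigma>0.$$
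\item[(c)] If $A$ is real-valued and the principal is committed, then $X_t=x\vee\sup_{\tau\le s\le t}\ell_s$, and
\begin{align}
J'_\tau(x)&=\esssup_{\alpha\ge\tau}\E_\tau\Big[\int_\tau^\alpha u_t(C_t(x))\,dt+A_\alpha\Big],\label{eq:snell}\\
J(\lambda)&=J^{FB}(\lambda)-\int_\lambda^\infty\sup_\alpha\E\big[A_\alpha-U_\alpha(C(y))\big]\,dy.\label{eq:int}
\end{align}
\end{itemize}
\end{thm}

\begin{proof}
{\bf (Step 1)} {\it The stopping game.}
We first show that
\begin{equation}\label{eq:before}
U_{\alpha^*}=A_{\alpha^*},\quad X\le x\text{ on }[\tau,\alpha^*);\qquad V_{\beta^*}=B_{\beta^*},\quad X\ge x\text{ on }[\tau,\beta^*).
\end{equation}
Let $\alpha_n=\inf\{t\ge\tau:U_t-A_t\le1/n\}$, so that $\alpha_n\uparrow\alpha_\infty\le\alpha^*$. If $A=-\infty$, all these times equal $T$. Otherwise right-continuity and Assumption \ref{as:4} give $\E(U-A)_{\alpha_\infty}\le\liminf_n\E(U-A)_{\alpha_n}=0$. So $\alpha_\infty=\alpha^*$ and $U_{\alpha^*}=A_{\alpha^*}$. Lemma \ref{lem:cs} on each $[\tau,\alpha_n)$ and symmetry prove \eqref{eq:before}. As $V_{\beta^*}=B_{\beta^*}$, the last assertion of Lemma \ref{lem:lim} gives $U_{\beta^*}=\overline U_{\beta^*}$.

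For any stopping time $\theta\ge\tau$, we have $J'_\tau(x)=\E_\tau[\int_\tau^\theta u_t(C_t(X_t))dt+U_\theta]$ and $A_\theta\le U_\theta\le\overline U_\theta$. Taking $\theta=\alpha\wedge\beta^*$ and $\theta=\alpha^*\wedge\beta$ proves (a).\medskip

\noindent{\bf (Step 2)} {\it At every stopping time $\theta\ge\tau$, on $\{\Sigma_\theta>0\}$,}
\begin{equation}\label{eq:contact}
\ell\le X\le h,\qquad X=\ell\ \text{ if }U=A,\qquad X=h\ \text{ if }V=B .
\end{equation}
Fix a rational $y$, and let $X',U',V'$ belong to $c^{\theta,y}$, so that $U'_\theta=Z_\theta(y)$.

Consider the event $\{\Sigma_\theta>0,\ U'_\theta=A_\theta,\ X_\theta<y\}$. There, optimality of $c^{\theta,y}$ gives $V'_\theta-B_\theta\ge y(U_\theta-A_\theta)+V_\theta-B_\theta>0$. By right-continuity and Lemma \ref{lem:cs}, $X'_\theta\ge y>X_\theta$. Then $U'_\theta>U_\theta\ge A_\theta$ by \eqref{eq:order}. So the event is null, and $\ell_\theta\le X_\theta$.

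On $\{U_\theta=A_\theta<U'_\theta,\ y<X_\theta\}$, Lemma \ref{lem:cs} gives $X'_\theta\le y<X_\theta$, hence $U'_\theta<U_\theta$. This event is null as well, so $X_\theta\le\ell_\theta$ when $U_\theta=A_\theta$. The claims about $h$ are symmetric.

If $X_\tau>x$, then $U_\tau=A_\tau$ by \eqref{eq:before}. If $X_\tau<x$, then $V_\tau=B_\tau$. With \eqref{eq:contact}, this gives the first assertion of (b).

For rational $p$ and $n\ge1$, let $\zeta=\inf\{q\ge p\vee\tau:\Sigma_q<1/n\}$. By Lemma \ref{lem:cs}, $X$ is monotone to the right of each point of $[p\vee\tau,\zeta)$. Thus $X1_{[p\vee\tau,\zeta)}$ is right-continuous and adapted, hence optional. By the optional section theorem, \eqref{eq:contact} holds a.s.\ throughout these countably many intervals. They cover every $(s,t]$ with $\inf_{[s,t]}\Sigma>0$.\medskip

\noindent{\bf (Step 3)} {\it On such an interval $(s,t]$, if $(U-A)_{q-}=0<(U-A)_q$, then $X_{q-}$ exists and $X_q\le X_{q-}$.}
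For rationals $0<y<y'$ put
$$\Delta(y,y')=\sup_{0\le p<T}\E_p\int_0^T\big[v_b(C_b(y))-v_b(C_b(y'))\big]\,db .$$
The modulus of continuity of $y\mapsto\int_0^Tv_b(C_b(y))db$ on $[1/n,n]$ decreases to zero in $L^1$. By Doob's inequality, a.s.\ $\Delta(y,y')\to0$ as $y'-y\to0$, uniformly on compact subsets of $(0,\infty)$. All null sets below are indexed by rationals, so we may argue pathwise.

Since $(U-A)_{q-}=0$, we have $V-B\ge2\eta$ on a left neighbourhood of $q$, for some $\eta>0$. There $X$ is non-decreasing, so $X_{q-}$ exists and is positive. Suppose $X_{q-}<X_q$. Choose rationals $y<X_{q-}<y'<X_q$ with $\Delta(y,y')<\eta$. Then choose a rational $p\in(s,q)$ such that $y<X<y'$ and $V-B\ge2\eta$ on $[p,q)$.

Let $X',U',V'$ belong to $c^{p,y'}$. Consider the $\F_p$-event $E=\{\tau<p,\ y<X_p<y'\}$. On $E$, Lemma \ref{lem:between} shows that at each time from $p$ on, either $X=X'$ or $y<X<X'\le y'$. Taking conditional expectations, we get on $E$
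$$U\le U',\qquad 0\le V-V'\le\Delta(y,y')\qquad\text{on }[p,T).$$
Hence, on our path, $V'-B\ge\eta$ on $[p,q)$, and Lemma \ref{lem:cs} gives $X'\ge y'>X$ there.

Let $\alpha'=\inf\{b\ge p:U'_b=A_b\}$. On $E\cap\{\alpha'<T\}$ we have $U_{\alpha'}=U'_{\alpha'}=A_{\alpha'}$, and so $X_{\alpha'}=X'_{\alpha'}$ by \eqref{eq:order}. The second fact rules out $\alpha'\in[p,q)$ on our path, and the first rules out $\alpha'=q$. Thus $q<\alpha'$, and \eqref{eq:before} gives $X_q\le X_q'\le y'$. This is a contradiction.\medskip

\noindent{\bf (Step 4)} {\it Proof of (b).}
Let $q$ be the last upcrossing of $y$ in $[s,t]$. By Lemma \ref{lem:cs}, $(U-A)_q=0$ or $(U-A)_{q-}=0$. In the first case $\ell_q=X_q\ge y$ by Step 2. Otherwise $q$ is a jump time of $U-A$, and Step 3 gives $y\le X_q\le X_{q-}\le y$. So $y=X_q$, which can happen for only countably many $y$. Downcrossings are symmetric, and Lemma \ref{lem:path} applies.\medskip

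\noindent{\bf (Step 5)} {\it Proof of (c).}
Now $\Sigma=h=\infty$ on $[\tau,T)$ and $\beta^*=T$. So (b) gives the running maximum and (a) gives \eqref{eq:snell}. The integrand in \eqref{eq:int} is therefore $J'(y)-U_0(C(y))=(J-J^{FB})'(y)$.

It remains to show that $J^{FB}(y)-J(y)=\int D^y(c^{0,y})\,d\mu\to0$ as $y\to\infty$. For $y\ge1$ we have $X^{0,y}=y\vee X^{0,1}$. The integrand vanishes where $X^{0,1}\le y$. Elsewhere it equals $D^y(c^{0,1})$, which is at most $D^1(c^{0,1})$ because $y\mapsto D^y(c)$ decreases on $(0,m(c)]$. Dominated convergence completes the proof.
\end{proof}

\begin{rem}\rm
Suppose that, for some $\tilde c\in\K_0$, the slack $(U(\tilde c)-A)\wedge(V(\tilde c)-B)$ is a.s.\ bounded away from zero on compact subsets of $[0,T)$. By the last assertion of Lemma \ref{lem:lim}, $\Sigma$ is at least this slack. Then \eqref{eq:main} holds with $(L,H)=(\ell,h)$ on the whole horizon.
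\end{rem}

\begin{rem}\rm
If $A$ and $B$ are right-continuous, it suffices to check \eqref{eq:pc} on a dense set of dates. The proof of Lemma \ref{lem:lim} then works along nested deterministic grids with dense union and $\ve\downarrow0$. So the backward recursion of Lemma \ref{lem:disc} is a convergent scheme. If the data are Borel functions of time and a Markov state, the recursion shows that, at each date $t$, the function $J_t$ and the boundaries $\ell_t,h_t$ are a.s.\ functions of that state.
\end{rem}

\section{Illustrations}\label{sec:ex}

\subsection{CRRA utility and L\'evy income}

Take \eqref{eq:crra} with $T<\infty$, $0<\gamma\ne1$ and arbitrary $r,\rho\in\mathbb R$. Let the principal be committed, and let $A=U(Y)$. Suppose $\log(Y/Y_0)$ is a L\'evy process that generates the filtration, with $\E[Y_T+Y_T^{1-\gamma}]<\infty$. Assumptions \ref{as:1}--\ref{as:4} hold. Define
$$
Q(t,z)=\sup_{\alpha\le T-t}\E\int_0^\alpha e^{-\rho s}\,\frac{(e^{-(\rho-r)s}z)^{\frac1\gamma-1}-(Y_s/Y_0)^{1-\gamma}}{1-\gamma}\,ds,\qquad z^\star(t)=\sup\{z>0:Q(t,z)=0\}.
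$$

\begin{cor}\label{cor:levy}
The optimal contract for $w=J'(\lambda^*)$ is $c_t=(e^{-(\rho-r)t}X_t)^{1/\gamma}$, where
$$
X_t=\max\Big(\lambda^*,\ \sup_{0\le s\le t}e^{(\rho-r)s}Y_s^\gamma z^\star(s)\Big).
$$
\end{cor}
\begin{proof}
By \eqref{eq:snell} and the independence and stationarity of increments,
$$Z_t(x)-A_t=e^{-\rho t}Y_t^{1-\gamma}Q\big(t,e^{-(\rho-r)t}xY_t^{-\gamma}\big)$$
a.s.\ for each $t$. The Snell envelope in \eqref{eq:snell} is right-continuous and $Q$ is continuous, so the identity holds for all $t$ at once. As $Q\ge0$ is non-decreasing in $z$, we get $\ell_t=e^{(\rho-r)t}Y_t^\gamma z^\star(t)$. Apply Theorem \ref{thm:free}(c).
\end{proof}

For geometric Brownian income, $Q$ and $z^\star$ are the value function and the free boundary of \cite[Section 4]{JKP}, and \eqref{eq:int} is the dual value function found there. Thus Theorem \ref{thm:main} and Corollary \ref{cor:levy} give back \cite[Theorem 5.1]{JKP}. That paper shows $z^\star>0$ under its assumptions, so the promise $w=A_0$ also lies in the range of $J'$.

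\subsection{An economy without multipliers}\label{sec:nomult}

Take a trivial filtration, $T=2$, $u(c)=2\sqrt c$ and $v_t(c)=Y_t-c$, so that $m(c)=\sqrt c$. Put $t_k=1-3^{-k}$ for $k\ge0$. Let $Y=4$ on $[t_k,t_{k+1})$ for odd $k$, and $Y=1$ elsewhere. Let $A=U(Y)$ and $B=0$.

For $c\in\K_0$ put $a=U(c)-A\ge0$ and $b=V(c)\ge0$. On an interval where $x=\sqrt Y$ is constant,
\begin{equation}\label{eq:ex}
\frac d{dt}(xa_t+b_t)=(\sqrt{c_t}-x)^2\ge0 .
\end{equation}
Hence $a=b=0$ on $[1,2]$. For $t<1$, both $b_t$ and $\int_t^1c_s\,ds$ are at most $4(1-t)$, and so is $a_t$ by the Cauchy--Schwarz inequality. By \eqref{eq:ex}, $s_k=a_{t_k}+b_{t_k}$ satisfies $s_k\le2s_{k+1}$. Thus $s_k\le 8\cdot2^j3^{-k-j}\to0$ as $j\to\infty$, and \eqref{eq:ex} forces $c=Y$.

The optimal weight is therefore $\sqrt Y$, which has no left limit at the interior date $1$. It is not a.e.\ equal to a ratio of two finite, positive, non-decreasing functions on $[0,2)$. By \eqref{eq:weak}, Problem \ref{pr:dual} has no minimizer. So Theorem \ref{thm:main} cannot be proved by verification from a dual solution, even for CRRA utility and bounded income.

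\section{Concluding Remarks}\label{sec:end}

The interval rule of discrete-time limited commitment holds in continuous time for any filtration and any outside values that admit an enforceable contract. It takes the form \eqref{eq:Gamma}, needs no multipliers, and reduces to a running maximum when the principal is committed.

The results have three limits. We use Assumption \ref{as:1} to recover the weight from consumption, so kinked utilities and corner solutions are not covered. We describe the weight by the free boundaries of $J$ only away from times at which both constraints are tight; at those times we rely on the barriers of Theorem \ref{thm:main}. Finally, we make no claim about smoothness of the boundaries, which depends on the particular model.

\end{document}
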